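\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\tA}{\mathbb{A}}
\newcommand{\tB}{\mathbb{B}}
\newcommand{\tC}{\mathbb{C}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\tT}{\mathbb{T}}
\newcommand{\CC}{\mathbf{C}}

\title{A short proof of the associative law for the general product of tensors, with an application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shao's general product of tensors is associative. We prove this by the argument that is usual for matrices: a tensor acts on vectors, a product acts as the composite, and the action determines the tensor. The last step fails for complex vectors, but it holds once the components of the vectors are allowed not to commute. The proof consists of one expansion involving two tensors, and it covers all orders and dimensions with no symmetry assumption. As an application, we deduce Shao's theorem that similar tensors have equal determinants and characteristic polynomials directly from the definition of the determinant.
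\end{abstract}

\section{Introduction}

The spectral theory of tensors, begun by Qi (\cite{Qi}) and Lim (\cite{Lim}) in 2005, carries much of matrix theory over to arrays with more than two subscripts. One of its standard tools is the product of tensors given by Shao in \cite{Shao}.

Throughout, a tensor of order $d$ and dimension $n$ is an array $\tA=(a_{i_1\cdots i_d})$ with entries in the complex field $\CC$ and subscripts in $[n]=\{1,\dots,n\}$. The main theorem on Shao's product is its associative law (\cite[Theorem 1.1]{Shao}). It underlies the applications in that paper, and it is used in later work on similarity (\cite{YY}) and on determinants (\cite{CP}). Shao proves it by computing a general entry of each of the two triple products and matching the resulting sums.

In this paper we give a proof in which no entry of a triple product is computed. It combines two known ideas. The first is to regard a tensor as a homogeneous polynomial map and to compose such maps; see Dolotin and Morozov (\cite[Section 3.1]{DM}), and see Hu, Huang, Ling and Qi (\cite{HHLQ}) for the composition of tensors. This alone does not give the associative law, because different tensors can define the same map of $\CC^n$ (Example \ref{ex:comm}). The second is the classical identification of tensors with polynomials in noncommuting variables (\cite[Chapter III]{Bou}; see also \cite{EHHN}), which removes this obstacle. We have not found the resulting proof in the literature, although so short an argument may be known to specialists. It uses no result from the works just cited.

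In section 2, we apply the same maps to Shao's theorem on similar tensors (\cite[Theorem 2.1]{Shao}).

We regard a string of subscripts $\alpha\in[n]^k$ as a word of length $k$, and write $\alpha\beta$ for the concatenation of two words. The set $[n]^0$ consists of the empty word. All tensors below have dimension $n$.

\begin{definition}[\cite{Shao}]
Let $\tA$ have order $m+1\ge 2$ and let $\tB$ have order $k+1\ge 1$. Their product $\tA\tB$ is the tensor of order $mk+1$ with entries
\begin{equation}\label{eq:prod}
(\tA\tB)_{i\alpha_1\cdots\alpha_m}=\sum_{j_1,\dots,j_m=1}^n a_{ij_1\cdots j_m}\,b_{j_1\alpha_1}\cdots b_{j_m\alpha_m}
\qquad (i\in[n],\ \alpha_1,\dots,\alpha_m\in[n]^k).
\end{equation}
\end{definition}

Let $R$ be the ring of complex polynomials in noncommuting variables $X_1,\dots,X_n$. Thus the words in these variables form a basis of $R$, words are multiplied by concatenation, and complex numbers commute with everything. Put $X=(X_1,\dots,X_n)^T\in R^n$.

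\begin{definition}
For $x\in R^n$ and $\alpha=j_1\cdots j_k$, write $x_\alpha=x_{j_1}\cdots x_{j_k}$, the empty product being $1$. A tensor $\tT=(t_{i\alpha})$ of order $k+1\ge1$ defines the map $F_{\tT}:R^n\to R^n$ given by
\[
F_{\tT}(x)_i=\sum_{\alpha\in[n]^k}t_{i\alpha}\,x_\alpha\qquad(i\in[n]).
\]
\end{definition}

\begin{example}\label{ex:unit}
For a matrix $P$ we have $F_P(x)=Px$. Let $\tI$ be the unit tensor of order $d\ge2$, whose entries are $1$ when all subscripts agree and $0$ otherwise. Then $F_{\tI}(x)=(x_1^{d-1},\dots,x_n^{d-1})^T$.
\end{example}

\begin{example}\label{ex:comm}
Let $\tT$ have order $3$, with $t_{112}=1$, $t_{121}=-1$ and all other entries $0$. Then $F_{\tT}$ vanishes on $\CC^n$. However, $F_{\tT}(X)_1=X_1X_2-X_2X_1$ displays both nonzero entries.
\end{example}

\begin{theorem}[The associative law, \cite{Shao}]\label{thm:assoc}
Let $\tA$, $\tB$ and $\tC$ have orders $m+1\ge2$, $k+1\ge2$ and $r+1\ge1$. Then
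\[
\tA(\tB\tC)=(\tA\tB)\tC .
\]
\end{theorem}

\begin{proof}
First consider any two tensors $\tA,\tB$ whose product is defined, and any $x\in R^n$. Multiplying out and using \eqref{eq:prod}, we get
\begin{equation}\label{eq:comp}
\begin{aligned}
F_{\tA}(F_{\tB}(x))_i
&=\sum_{j_1,\dots,j_m}a_{ij_1\cdots j_m}
\Big(\sum_{\alpha_1}b_{j_1\alpha_1}x_{\alpha_1}\Big)\cdots\Big(\sum_{\alpha_m}b_{j_m\alpha_m}x_{\alpha_m}\Big)\\
&=\sum_{\alpha_1,\dots,\alpha_m}(\tA\tB)_{i\alpha_1\cdots\alpha_m}\,x_{\alpha_1\cdots\alpha_m}
\;=\;F_{\tA\tB}(x)_i .
\end{aligned}
\end{equation}
Hence the tensors $\tA(\tB\tC)$ and $(\tA\tB)\tC$, both of order $mkr+1$, define the same map $F_{\tA}\circ F_{\tB}\circ F_{\tC}$. They are therefore equal, because each entry $t_{i\alpha}$ of a tensor $\tT$ is the coefficient of $X_\alpha$ in $F_{\tT}(X)_i$.
\end{proof}

\begin{remark}
The proof in \cite{Shao} introduces $mk$ doubly indexed summation variables and $mk$ blocks of subscripts, and evaluates the two sides separately. That calculation can be abbreviated by the standard calculus of unfoldings and Kronecker products (see, for example, \cite{LLMN}). If $A$, $B$, $C$ are the unfoldings of the three tensors as matrices with $n$ rows, one checks that $\tA\tB$ unfolds to $AB^{\otimes m}$, and then needs
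\[
(BC^{\otimes k})^{\otimes m}=B^{\otimes m}C^{\otimes mk}.
\]
Written in entries, this identity is exactly the interchange of products and sums in Shao's proof. The proof above needs no separate step of this kind. Its only calculation is \eqref{eq:comp}, which says that \eqref{eq:prod} is the rule for substituting polynomials into polynomials.
\end{remark}

\begin{remark}
No subtraction or division was used. So the same proof works for entries in any commutative semiring, such as the Boolean semiring, which governs the zero patterns of nonnegative tensors.
\end{remark}

\section{The similarity of tensors}

In this section $\tA$, $\tB$, $\tT$ and $\tI$ have a fixed order $d\ge2$, and $P,Q$ are $n\times n$ matrices. Each map $F_{\tT}$ is now restricted to $\CC^n$, which it sends into itself. By Theorem \ref{thm:assoc} we may write $P\tT Q$ without brackets. This tensor depends linearly on $\tT$ by \eqref{eq:prod}, and \eqref{eq:comp} gives
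\begin{equation}\label{eq:PTQ}
F_{P\tT Q}(x)=P\,F_{\tT}(Qx).
\end{equation}

We use the same definitions as \cite{Shao}.

\begin{definition}\label{def:det}
The determinant (or hyperdeterminant) $\det(\tT)$ is the unique complex polynomial in the entries of $\tT$ such that:

\noindent (1) $\det(\tT)=0$ if and only if $F_{\tT}(x)=0$ for some nonzero $x\in\CC^n$;

\noindent (2) $\det(\tI)=1$;

\noindent (3) $\det$ is irreducible.
\end{definition}

This polynomial is the classical resultant of the $n$ forms $F_{\tT}(x)_i$ (\cite[Chapter 3]{CLO}, \cite[Chapter 13]{GKZ}). It is unique because, by the Nullstellensatz, two irreducible complex polynomials with the same zeros are proportional.

\begin{definition}
The characteristic polynomial of $\tA$ is $\phi_{\tA}(\lambda)=\det(\lambda\tI-\tA)$. The tensors $\tA$ and $\tB$ are similar if $\tB=P\tA Q$ for some matrices $P,Q$ satisfying $P\tI Q=\tI$.
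\end{definition}

\begin{theorem}[\cite{Shao}]\label{thm:sim}
If $\tA$ and $\tB$ are similar, then $\det(\tB)=\det(\tA)$ and $\phi_{\tB}(\lambda)=\phi_{\tA}(\lambda)$.
\end{theorem}

\begin{proof}
Let $\tB=P\tA Q$ with $P\tI Q=\tI$, so that $PF_{\tI}(Qx)=F_{\tI}(x)$. By Example \ref{ex:unit}, $F_{\tI}$ maps $\CC^n$ onto $\CC^n$ and vanishes exactly at $0$. So $P$ is surjective and $Q$ is injective, and both are invertible.

Now the polynomial $f(\tT)=\det(P\tT Q)$ satisfies the three conditions of Definition \ref{def:det}. Condition (1) follows from \eqref{eq:PTQ}, and (2) from $P\tI Q=\tI$. Condition (3) holds because $\tT\mapsto P\tT Q$ is a linear change of variables with inverse $\tT\mapsto P^{-1}\tT Q^{-1}$. Hence $f=\det$. Evaluating at $\tA$ and at $\lambda\tI-\tA$ gives the two assertions, since $P(\lambda\tI-\tA)Q=\lambda\tI-\tB$.
\end{proof}

\begin{remark}
The use of irreducibility here is due to Shao. He first proves the identity $\det(P\tT Q)=\det(P\tI Q)\det(\tT)$ for all $P,Q$, by mutual divisibility and a passage to the limit (\cite[Lemma 2.1]{Shao}). The invertibility of $P$ and $Q$ is his Remark 2.1. Theorem \ref{thm:sim} also follows from the formula of Shao, Shan and Zhang (\cite{SSZ}) for the determinant of a general product. The proof above needs neither product formula.
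\end{remark}

\end{document}
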